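\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{introprob}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bA}{\mathbf A}
\newcommand{\Wh}{\mathbf{Wh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sC}{\mathcal C}

\title{The equivariant compact fiber smoothing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

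\begin{abstract}
Let $G$ be a compact Lie group. We determine which families of finite $G$-complexes are fiberwise $G$-homotopy equivalent to smooth bundles of compact $G$-manifolds. There is one obstruction for each orbit type, with values in the smooth Whitehead spectrum of the homotopy orbits of the corresponding fixed point space. This extends the Riemann--Roch theorem of Dwyer, Weiss and Williams, and its converse, to group actions. We also show that the obstructions occur independently, and that they are not detected by the underlying, fixed point and orbit fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every finite complex is homotopy equivalent to a compact smooth manifold with boundary. The corresponding statement for families is false. Casson and Gottlieb \cite{CG} showed that a fibration with finite fibers over a finite complex becomes equivalent to a bundle of compact manifolds once it is multiplied by a torus. The problem without the torus was solved by Dwyer, Weiss and Williams \cite{DWW}, using Waldhausen's stable parametrized $h$-cobordism theorem \cite{WJR}. They attach to the fibration an Euler characteristic in the $A$-theory of its fibers, and prove that a compact smoothing exists precisely when this characteristic lifts to stable homotopy. The necessity of the condition strengthens the Riemann--Roch theorem of Bismut and Lott \cite{BL}, and its sufficiency is known as the converse Riemann--Roch theorem.

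The same question can be asked in the presence of a compact Lie group $G$.

\begin{introprob}
Let $E\to B$ be a $G$-fibration whose fibers are finite $G$-complexes, with $G$ acting trivially on $B$. When is it fiberwise $G$-homotopy equivalent to a smooth bundle of compact $G$-manifolds?
\end{introprob}

When $B$ is a circle, this is a question in equivariant simple homotopy theory, whose invariants split over the conjugacy classes of subgroups \cite{Ill74,Luck}. Browder and Hsiang \cite{BH} studied equivariant concordances by a similar decomposition. For finite $G$, Badzioch and Dorabia\l a \cite{BD} split the $K$-theory of retractive $G$-spaces over $X$ into the spectra $\bA(X^H_{hWH})$, compatibly with tom Dieck's splitting of stable homotopy. Here $WH=N_GH/H$, and the subscript denotes homotopy orbits. Malkiewich and Merling \cite{MM} obtain the resulting comparison map from a map of $G$-spectra, and describe the fixed points of its fiber by $h$-cobordisms. These results concern a $G$-manifold that is already given. To our knowledge, there has been no criterion for the existence of a smoothing over a general base, even for $G$ of prime order.

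In this paper we give such a criterion for all compact Lie groups. Write $E^{>H}\subseteq E^H$ for the points whose isotropy group strictly contains $H$. The pair $(E^H_{hWH},E^{>H}_{hWH})$ is fiberwise relatively finite, so it has a parametrized Euler characteristic $\chi_H(E)$. Let $w_H(E)$ be its image in the twisted cohomology of $B$ with coefficients in the smooth Whitehead spectra of the fibers of $E^H_{hWH}$. The following statement combines Theorems \ref{necessary} and \ref{sufficient}.

\begin{mainthm}
Let $G$ be a compact Lie group, let $B$ be a closed connected manifold with trivial action, and let $E\to B$ be a $G$-fibration with fibers $G$-homotopy equivalent to finite $G$-CW complexes. Then $E$ is fiberwise $G$-homotopy equivalent to a smooth bundle of compact $G$-manifolds if and only if
\[ w_H(E)=0 \]
for every closed subgroup $H\leq G$.
\end{mainthm}

Only the finitely many orbit types of a fiber contribute. The condition says that $\chi_H(E)$ lifts to the stable homotopy of $E^H_{hWH}$. When $WH$ has positive dimension, this is not a summand of equivariant stable homotopy, because the twist by the adjoint representation in tom Dieck's splitting is absent.

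No obstruction is redundant. Theorem \ref{realize} produces, from any nonzero element of $\pi_k\Wh(BWH)$ with $k\geq1$, a $G$-fibration whose only nonzero obstruction is $w_H$. In Corollary \ref{invisible} we use Borel classes to find a fibration that has no equivariant smoothing, although $E$, $E^G$ and $E/G$ all have smoothings. On the other hand, all of the obstructions die on multiplying by one circle (Corollary \ref{circle}).

The difficulty in the proof is that the theorem of Dwyer, Weiss and Williams applies to fibrations with finite fibers, while homotopy orbits are rarely finite. Smoothing the fixed point fibrations one by one also provides no compatibility between them. We deal with both issues by showing that smoothable $G$-fibrations are closed under homotopy pushouts. Suppose that the orbit types above $H$ have been smoothed. Then their homotopy orbits can be approximated by a bundle $N$ of compact manifolds. We move the cells of type $H$, over the whole base at once, so that they are attached to $N$. The result is a nonequivariant fibration with finite fibers, and $w_H(E)$ is its only obstruction to smoothing. We smooth it, induce up to $G$, and glue.

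The nonequivariant theorem is an input to this argument and is not reproved. We do not classify the smoothings, and we do not treat nontrivial actions on the base.

Section \ref{euler} sets up the obstructions and their formal properties. Section \ref{gluing} proves the gluing theorem and shows that the obstructions vanish for smooth bundles. Section \ref{smoothing} proves the converse, and Section \ref{examples} contains the examples.

\section{Euler characteristics of $G$-fibrations}\label{euler}

Throughout, $G$ is a compact Lie group, subgroups are closed, and $B$ is a closed connected smooth manifold of dimension $d$ with trivial action.

\subsection{Fibrations and smoothings}
We work in the $\infty$-category of $G$-spaces, that is, of presheaves on the orbit category. A \emph{$G$-fibration} $E$ is a functor $b\mapsto E_b$ from $B$ to $G$-spaces. Up to equivalence, this is the same as an invariant map $E\to B$ with the equivariant homotopy lifting property \cite{Waner}. We call $E$ \emph{finite} if its fibers are equivalent to finite $G$-CW complexes. When there is no group we say \emph{fibration}.

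All pushouts are homotopy pushouts. A map is \emph{$r$-connected} if its homotopy fibers are $(r-1)$-connected. Constructions on fibrations, and conditions on maps between them, are understood fiberwise. In particular, $Y'\to Y$ is \emph{relatively finite} if each $Y_b$ is equivalent, under $Y'_b$, to a space obtained by attaching finitely many cells to $Y'_b$.

\begin{defn}
A \emph{$G$-manifold bundle} is a compact smooth $G$-manifold $M$ with an invariant smooth map $M\to B$ that is a submersion on both $M$ and $\partial M$. The components of $M$ may have different dimensions. A $G$-fibration is \emph{smoothable} if it is equivalent to a $G$-manifold bundle.
\end{defn}

Lifting vector fields from $B$ to invariant vector fields tangent to $\partial M$ shows that such a bundle is equivariantly locally trivial. It is a finite $G$-fibration by Illman's theorem that compact smooth $G$-manifolds admit finite $G$-CW structures \cite{Ill83}.

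\subsection{The parametrized Euler characteristic}
For a space $Y$, let $\Sp^Y$ be the $\infty$-category of spectra parametrized by $Y$. A space $Z$ over $Y$ has a fiberwise suspension spectrum $\Sigma^\infty_YZ$, whose value at $y$ is $\Sigma^\infty_+$ of the homotopy fiber of $Z$ at $y$. This construction preserves colimits. For $g\colon Y_0\to Y$, the left adjoint $g_!$ of pullback preserves compact objects, and $g_!\Sigma^\infty_{Y_0}Z\simeq\Sigma^\infty_YZ$.

Waldhausen's $\bA(Y)$, in its finitely dominated version, is the $K$-theory of the compact objects of $\Sp^Y$. The smooth Whitehead spectrum is defined by the natural cofiber sequence
\[ \Sigma^\infty_+Y\longrightarrow\bA(Y)\longrightarrow\Wh(Y). \]
For a fibration $Y$, put
\[ A(Y/B)=\pi_0\lim_{b\in B}\bA(Y_b),\qquad Wh(Y/B)=\pi_0\lim_{b\in B}\Wh(Y_b). \]
Let $\sC(Y/B)$ be the stable $\infty$-category of families, indexed by $B$, of compact objects of $\Sp^{Y_b}$. The map from the $K$-theory of a limit to the limit of the $K$-theories gives a homomorphism $K_0(\sC(Y/B))\to A(Y/B)$, natural in $Y$.

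\begin{defn}
If $Y'\to Y$ is relatively finite, then
\[ c(Y,Y')=\operatorname{cofib}\big(\Sigma^\infty_YY'\to\Sigma^\infty_YY\big) \]
is an object of $\sC(Y/B)$. We write $\chi(Y,Y')$ for its class in $A(Y/B)$, and $w(Y,Y')$ for the image of this class in $Wh(Y/B)$. We omit $Y'$ when it is empty.
\end{defn}

The class $\chi(Y)$ is the parametrized Euler characteristic of \cite{DWW}. It lifts to $\pi_0\lim_b\Sigma^\infty_+Y_b$ exactly when $w(Y)=0$. We can therefore state their theorem as follows.

\begin{thm}[{\cite[Theorem 8.5 and Part III]{DWW}}]\label{dww}
A finite fibration $Y$ over $B$ is smoothable if and only if $w(Y)=0$.
\end{thm}

\begin{lem}\label{formal}
The classes $\chi$ and $w$ have the following properties.
\begin{enumerate}
\item If $Y''\to Y'$ and $u\colon Y'\to Y$ are relatively finite, then
\[ \chi(Y,Y'')=\chi(Y,Y')+u_*\chi(Y',Y''). \]
\item If $N\to Y_0$ is relatively finite, $Y=Y'\cup_NY_0$, and $g\colon Y_0\to Y$ is the canonical map, then $\chi(Y,Y')=g_*\chi(Y_0,N)$.
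\item If $g\colon Y_0\to Y$ is $r$-connected with $r\geq d+2$, then $g_*\colon Wh(Y_0/B)\to Wh(Y/B)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The first formula comes from the cofiber sequence
\[ u_!c(Y',Y'')\longrightarrow c(Y,Y'')\longrightarrow c(Y,Y'). \]
The second holds because $\Sigma^\infty_Y$ preserves pushouts, so that $g_!c(Y_0,N)\simeq c(Y,Y')$.

For the third, both $\Sigma^\infty_+$ and $\bA$ preserve $r$-connected maps when $r\geq2$; for $\bA$ see \cite{Wal78}. Hence the cofiber $C_b$ of $\Wh(Y_{0,b})\to\Wh(Y_b)$ has $\pi_jC_b=0$ for $j\leq r$. As $B$ has dimension $d$, the spectrum $\lim_bC_b$ has no homotopy in degrees at most $r-d$. In particular its $\pi_1$ vanishes, and the long exact sequence gives the claim.
\end{proof}

\subsection{The equivariant obstructions}
Fix a subgroup $H$, and write $W=WH$. For a finite $G$-CW complex $X$, let $X^{>H}$ be the set of points whose isotropy group strictly contains $H$. Equivariant maps can only enlarge isotropy groups. Thus $X\mapsto X^{>H}$, like $X\mapsto X^H$, is a continuous functor to $W$-spaces, and both functors preserve double mapping cylinders. We obtain pushout-preserving functors
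\[ R_HX=X^H_{hW},\qquad R^>_HX=X^{>H}_{hW} \]
on finite $G$-spaces, and we apply them fiberwise to finite $G$-fibrations.

A subgroup of a compact Lie group is never conjugate to a proper subgroup of itself, and $(G/H)^H=W$. It follows that $X^H$ is obtained from $X^{>H}$ by attaching one free cell $W\times D^k$ for each cell $G/H\times D^k$ of $X$. So $R^>_HX\to R_HX$ is relatively finite.

\begin{defn}
For a finite $G$-fibration $E$, define
\begin{align*}
\chi_H(E)&=\chi(R_HE,R^>_HE)\in A(R_HE/B),\\
w_H(E)&=w(R_HE,R^>_HE)\in Wh(R_HE/B).
\end{align*}
\end{defn}

Up to the evident identifications, these depend only on the conjugacy class of $H$. They vanish if the fiber has a finite model with no cell of type $G/H$.

\begin{lem}\label{additive}
Let $E=E_1\cup_{E_0}E_2$ be a pushout of finite $G$-fibrations, with canonical maps $j_k\colon E_k\to E$. Then
\[ \chi_H(E)=j_{1*}\chi_H(E_1)+j_{2*}\chi_H(E_2)-j_{0*}\chi_H(E_0), \]
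and likewise for $w_H$.
\end{lem}

\begin{proof}
The functors $R_H$, $R^>_H$ and $\Sigma^\infty_{R_HE}$ preserve pushouts. Therefore $c(R_HE,R^>_HE)$ is the pushout of the three objects $j_{k!}\,c(R_HE_k,R^>_HE_k)$ in $\sC(R_HE/B)$.
\end{proof}

\section{Gluing bundles of $G$-manifolds}\label{gluing}

We use invariant collars, tubular neighborhoods and smooth approximation as in \cite[Chapter VI]{Bredon}. These constructions can be performed along the fibers of a bundle by using an invariant metric on its vertical tangent bundle $T^v$. Corners are rounded using invariant fiberwise collars. We denote a representation and the corresponding product bundle by the same letter.

\subsection{Pushouts}
Every $G$-vector bundle over a compact $G$-space is a summand of a product bundle \cite[Proposition 2.4]{Segal}. This has the following consequence.

\begin{lem}\label{frame}
Every $G$-manifold bundle is equivalent to one whose vertical tangent bundle is isomorphic to a representation $V$.
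\end{lem}

\begin{proof}
Choose $\nu$ with $T^vM\oplus\nu\cong V$, and round the corners of the disc bundle $D(\nu)$.
\end{proof}

The next argument is the usual thickening of a double mapping cylinder, carried out equivariantly and over $B$. For nonequivariant gluing results of this kind, compare \cite{Steimle}.

\begin{thm}\label{pushout}
A pushout of smoothable $G$-fibrations is smoothable.
\end{thm}

\begin{proof}
Represent the diagram by $G$-manifold bundles and fiberwise $G$-maps $f_k\colon P\to M_k$, for $k=1,2$. By Lemma \ref{frame}, and after multiplying by representation discs, we may assume that $T^vM_1\cong V$ and $T^vM_2\cong V$ for the same representation $V$. After fiberwise $G$-homotopies, each $f_k$ is smooth and takes values in the interior of $M_k$.

By the Mostow--Palais theorem \cite[Chapter VI]{Bredon}, the compact $G$-manifold $P$ embeds equivariantly in a representation. Adding a trivial summand gives an equivariant embedding $e\colon P\to S(U)$ in the unit sphere of an orthogonal representation. Then
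\[ (f_k,e)\colon P\longrightarrow\operatorname{int}M_k\times S(U)\subseteq\partial\big(M_k\times D(U)\big) \]
is an equivariant embedding over $B$. Its normal bundle $\nu_k$ in $\operatorname{int}M_k\times S(U)$ satisfies
\[ \nu_k\oplus T^vP\oplus\R\cong V\oplus U. \]
Choose a bundle $\eta$ over $P$ and a representation $U'$ with $T^vP\oplus\R\oplus\eta\cong U'$. Then
\[ \nu_1\oplus U'\cong V\oplus U\oplus\eta\cong\nu_2\oplus U'. \]
Replacing $U$ by $U\oplus U'$ adds $U'$ to each normal bundle. So we may assume that $\nu_1$ and $\nu_2$ are isomorphic to the same bundle $\nu$.

Tubular neighborhoods now give equivariant embeddings over $B$, of codimension zero,
\[ D(\nu)\longrightarrow\operatorname{int}M_k\times S(U),\qquad k=1,2. \]
Round the corners of $D(\nu)$ to obtain a $G$-manifold bundle $Q\subseteq D(\nu)$, for which $Q\to P$ is an equivalence. Form
\[ M=\big(M_1\times D(U)\big)\cup_Q\big(M_2\times D(U)\big) \]
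and round its corners. This is a $G$-manifold bundle. The two inclusions of $Q$ are equivariant cofibrations over $B$, so $M$ is a homotopy pushout. Moreover, the projection $Q\to M_k$ is fiberwise $G$-homotopic to the composite $Q\to P\xrightarrow{f_k}M_k$. Thus $M$ is equivalent to the pushout of the original diagram.
\end{proof}

\subsection{The obstructions vanish on manifold bundles}
We now cut a bundle into pieces with a single orbit type.

\begin{thm}\label{necessary}
If $M$ is a $G$-manifold bundle, then $w_H(M)=0$ for every $H$.
\end{thm}

\begin{proof}
We use induction on the number of orbit types of $M$, which is finite by compactness. The empty bundle has zero obstructions.

Suppose that there is just one orbit type. If it is not $G/H$, then $M^H=M^{>H}$, so $\chi_H(M)=0$. If it is $G/H$, then $M^{>H}$ is empty and $W$ acts freely on $M^H$. In this case $R_HM\simeq M^H/W$ is a bundle of compact manifolds, and $w_H(M)=0$ by Theorem \ref{dww}.

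In general, let $K$ be maximal among the isotropy groups, and let $F=G\cdot M^K$. This is a neat compact submanifold with a single orbit type. It is a $G$-manifold bundle because $M$ is equivariantly locally trivial. Take an invariant fiberwise tubular neighborhood $D(\nu)$ of $F$, and let $M^\circ$ be the closure of its complement, with corners rounded. Then
\[ M\simeq F\cup_{S(\nu)}M^\circ. \]
The orbit types of $S(\nu)$ and $M^\circ$ all occur in $M$, and $G/K$ is not among them. The obstructions of all three pieces therefore vanish, and Lemma \ref{additive} finishes the induction.
\end{proof}

\section{Smoothing one orbit type at a time}\label{smoothing}

\subsection{Moving cells to an approximation}
We begin with two nonequivariant statements. The first says that a family of cell attachments can be lifted along a sufficiently connected map.

\begin{lem}\label{move}
Let $Y'\to Y$ be a relatively finite map of fibrations, with cells of dimension at most $m$. Let $N\to Y'$ be $r$-connected, with $r\geq m+d+2$. Then there is a pushout square of fibrations
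\[ \xymatrix{N\ar[r]\ar[d]&Y_0\ar[d]^-g\\ Y'\ar[r]&Y} \]
in which $N\to Y_0$ is relatively finite and $g$ is $r$-connected.
\end{lem}

\begin{proof}
For a space $Z$, let $\mathcal F(Z)$ be the full subcategory of spaces under $Z$ that are obtained by attaching finitely many cells of dimension at most $m$. An $r$-connected map $Z\to Z'$ induces a functor
\[ \Phi\colon\mathcal F(Z)\longrightarrow\mathcal F(Z'),\qquad \Phi T=T\cup_ZZ'. \]
Each map $T\to\Phi T$ is $r$-connected, since connectivity is preserved by cobase change. An attaching map $S^{k-1}\to\Phi T$ with $k\leq m$ therefore lifts up to homotopy to $T$. Induction on the number of cells shows that $\Phi$ is essentially surjective.

On mapping spaces, $\Phi$ is the map
\[ \Map_{Z/}(T_1,T_2)\longrightarrow\Map_{Z/}(T_1,\Phi T_2)\simeq\Map_{Z'/}(\Phi T_1,\Phi T_2). \]
This is $(r-m)$-connected, because $T_1$ has relative dimension at most $m$. In particular $\Phi$ is an equivalence on homotopy categories, so it reflects equivalences. The induced map of maximal subgroupoids $\mathcal F(Z)^\simeq\to\mathcal F(Z')^\simeq$ is thus bijective on components and $(r-m)$-connected on loop spaces. Hence it is $(r-m+1)$-connected.

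Applying this over $B$ gives a map of fibrations
\[ \mathcal F(N_b)^\simeq\longrightarrow\mathcal F(Y'_b)^\simeq \]
whose connectivity exceeds $d$. The family $Y$ under $Y'$ is a section of the target. By obstruction theory it lifts, up to homotopy through sections, to a section of the source. The lift is a family $Y_0$ under $N$, and the homotopy is an equivalence $Y_0\cup_NY'\simeq Y$ under $Y'$. Finally, $g$ is a cobase change of $N\to Y'$, so it is $r$-connected.
\end{proof}

\begin{prop}\label{relative}
In Lemma \ref{move}, suppose that $N$ is smoothable and $w(Y,Y')=0$. Then $Y_0$ is smoothable.
\end{prop}

\begin{proof}
The fibration $Y_0$ is finite, because $N$ is finite and $u\colon N\to Y_0$ is relatively finite. Theorem \ref{dww} gives $w(N)=0$. By parts (1) and (2) of Lemma \ref{formal},
\[ g_*w(Y_0)=g_*w(Y_0,N)+g_*u_*w(N)=w(Y,Y')=0. \]
Part (3) of the same lemma gives $w(Y_0)=0$. Now apply the converse direction of Theorem \ref{dww}.
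\end{proof}

To use this we need smoothable approximations to homotopy orbits. For a single manifold and a finite group, Malkiewich and Merling \cite[\S4]{MM} obtain compact approximations from the strata of $M\times D(V)$. The following variant uses Stiefel manifolds, and works for bundles and compact Lie groups.

\begin{lem}\label{approx}
If $M$ is a $G$-manifold bundle, then for every $r\geq1$ there is an $r$-connected map $N\to R_HM$ with $N$ smoothable.
\end{lem}

\begin{proof}
Embed $W$ in some $O(q)$. It then acts freely on the closed manifold $S=O(q+r)/O(r)$, which is $(r-1)$-connected. The fixed set $M^H$ is a $W$-manifold bundle, so $N=(M^H\times S)/W$ is a bundle of compact manifolds. The projection
\[ N\simeq(M^H\times S)_{hW}\longrightarrow M^H_{hW} \]
has homotopy fiber $S$.
\end{proof}

\subsection{Inducing up to $G$}
Every equivariant self-map of $G/H$ is invertible, so the full subcategory of the orbit category on this object is a model for $BW$. Restriction to it is the functor $R_H$, regarded as taking values in spaces over $BW$. This functor preserves colimits and has a fully faithful left adjoint
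\[ \Ind(Z)=G/H\times_W\widetilde Z, \]
where $\widetilde Z\to Z$ is the principal $W$-bundle classified by $Z\to BW$.

\begin{lem}\label{induce}
\begin{enumerate}
\item If $Z$ is a smoothable fibration with a map to $BW$, then $\Ind(Z)$ is a smoothable $G$-fibration.
\item Suppose that $X$ is obtained from the $G$-space $X'$ by attaching finitely many cells of type $G/H$. Then the square of counit maps
\[ \xymatrix{\Ind(R_HX')\ar[r]\ar[d]&\Ind(R_HX)\ar[d]\\ X'\ar[r]&X} \]
is a pushout.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $Z$ to be a bundle of compact manifolds and give $\widetilde Z\to Z$ a smooth structure. Then $G/H\times_W\widetilde Z$ is a $G$-manifold bundle.

For (2), pushout squares can be pasted, so it suffices to treat one cell. Write $X=X'\cup_{\Ind(S^{k-1})}\Ind(D^k)$, with constant maps to $BW$. Since $R_H$ preserves pushouts and $R_H\Ind\simeq\mathrm{id}$, we have $R_HX=R_HX'\cup_{S^{k-1}}D^k$. Applying $\Ind$, which also preserves pushouts, gives
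\[ X'\cup_{\Ind(R_HX')}\Ind(R_HX)\simeq X'\cup_{\Ind(S^{k-1})}\Ind(D^k)=X. \qedhere \]
\end{proof}

\begin{thm}\label{sufficient}
Let $E$ be a finite $G$-fibration with $w_H(E)=0$ for every $H$. Then $E$ is smoothable. The smoothing can be chosen so that its vertical tangent bundle is isomorphic to a representation.
\end{thm}

\begin{proof}
Choose a finite $G$-CW model $X$ for the fiber, of dimension at most $m$. Then $E$ is classified by a map $B\to B\Aut_G(X)$, where $\Aut_G(X)$ is the monoid of equivariant homotopy equivalences. List the orbit types $G/H_1,\dots,G/H_s$ of $X$ so that $j<i$ whenever $H_i$ is conjugate to a proper subgroup of $H_j$. Let $X^{(i)}$ be the union of the cells of the first $i$ types. This is a subcomplex, and it is preserved by every equivariant self-map of $X$. We thus obtain finite $G$-fibrations
\[ \emptyset=E^{(0)}\longrightarrow E^{(1)}\longrightarrow\cdots\longrightarrow E^{(s)}=E. \]
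We prove by induction that each of them is smoothable.

Assume this for $E^{(i-1)}$, and put $H=H_i$. Our ordering ensures that $(X^{(i)})^H=X^H$ and $(X^{(i-1)})^H=X^{>H}$. Therefore, if
\[ Y'=R_HE^{(i-1)},\qquad Y=R_HE^{(i)}, \]
then $Y'\to Y$ is relatively finite with cells of dimension at most $m$, and $w(Y,Y')=w_H(E)=0$.

Apply Lemma \ref{approx} to a smoothing of $E^{(i-1)}$. It provides a smoothable fibration $N$ and an $(m+d+2)$-connected map $N\to Y'$. By Lemma \ref{move} and Proposition \ref{relative}, we can write $Y\simeq Y'\cup_NY_0$ with $Y_0$ smoothable. Composing with $Y\to BW$ makes this a pushout over $BW$. Now consider the diagram of $G$-fibrations
\[ \xymatrix{\Ind(N)\ar[r]\ar[d]&\Ind(Y')\ar[r]\ar[d]&E^{(i-1)}\ar[d]\\ \Ind(Y_0)\ar[r]&\Ind(Y)\ar[r]&E^{(i)}.} \]
The left square is a pushout because $\Ind$ is a left adjoint. The right square is a pushout by Lemma \ref{induce}(2). Hence
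\[ E^{(i)}\simeq E^{(i-1)}\cup_{\Ind(N)}\Ind(Y_0). \]
The three terms on the right are smoothable, by the inductive hypothesis and Lemma \ref{induce}(1). Theorem \ref{pushout} shows that $E^{(i)}$ is smoothable. The statement about the tangent bundle follows from Lemma \ref{frame}.
\end{proof}

As a first application we obtain an equivariant version of the theorem of Casson and Gottlieb, in which the torus can be taken to be a circle.

\begin{cor}\label{circle}
Let $Z$ be a finite connected complex with trivial action and Euler characteristic zero. Then $E\times Z$ is smoothable for every finite $G$-fibration $E$.
\end{cor}

\begin{proof}
Let $j\colon E\to E\times Z$ be the inclusion at a basepoint. For any finite complex $Z'$ with a map to $Z$, we claim that the image of $\chi_H(E\times Z')$ in $A(R_H(E\times Z)/B)$ is $\chi(Z')\cdot j_*\chi_H(E)$. Both expressions are additive under pushouts in $Z'$, by Lemma \ref{additive}. They agree when $Z'$ is empty, and they agree when $Z'$ is a point because $Z$ is connected. This proves the claim. Taking $Z'=Z$ gives $\chi_H(E\times Z)=0$ for all $H$, and Theorem \ref{sufficient} applies.
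\end{proof}

\section{Realizing the obstructions}\label{examples}

Fix $H$ and $W=WH$, and let $\Sph[W]=\Sigma^\infty_+W$. We use Waldhausen's identification \cite[\S2.2]{Wal85} of the base component of $\Omega^\infty\bA(BW)$ with $B\GL(\Sph[W])^+$. Under this identification, a family $L$ of free $\Sph[W]$-modules of rank $a$ has $K$-theory class $a$ plus its classifying map to $B\GL(\Sph[W])^+$. The map $\Sigma^\infty_+BW\to\bA(BW)$ is split injective \cite{WJR}, so every element of $\pi_k\Wh(BW)$ lifts to $\pi_k\bA(BW)$.

\begin{thm}\label{realize}
Let $k\geq1$, and let $x\in\pi_k\bA(BW)$ have nonzero image $\bar x\in\pi_k\Wh(BW)$. There are a closed connected manifold $B$, a map $\varphi\colon B\to S^k$, and a finite $G$-fibration $E$ over $B$ such that
\begin{enumerate}
\item $w_K(E)=0$ whenever $K$ is not conjugate to $H$;
\item the projection $R_HE\to BW$ takes $w_H(E)$ to $\varphi^*\bar x\in\Wh(BW)^0(B)$, and this class is nonzero.
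\end{enumerate}
\end{thm}

\begin{proof}
Pull back $B\GL(\Sph[W])\to B\GL(\Sph[W])^+$ along $x$, obtaining a CW complex $B'$ and an acyclic map $B'\to S^k$. This map is a stable equivalence. Its stable inverse factors through a finite connected subcomplex $B_0\subseteq B'$, so $B_0\to S^k$ has a stable section.

Let $B$ be the double of a regular neighborhood of $B_0$ in a Euclidean space. This is a closed manifold which dominates $B_0$. The composite $\varphi\colon B\to B_0\to S^k$ again has a stable section, so $\varphi^*\bar x\neq0$. By compactness, $B\to B\GL(\Sph[W])$ factors through some $B\GL_a(\Sph[W])$. It classifies a family $L$ of free modules with
\[ [L]=a+\varphi^*x\in\bA(BW)^0(B). \]

Choose an even integer $n\geq\dim B+2$, and let
\[ X=\bigvee_a(G/H)_+\wedge S^n,\qquad\text{so that}\qquad X^H=\bigvee_aW_+\wedge S^n. \]
The space of based equivariant self-maps of $X$ is $(\Omega^nX^H)^a$. By the Freudenthal suspension theorem, it maps to the endomorphism space of the module $\Sigma^{-n}\Sigma^\infty X^H\simeq\Sph[W]^a$ by an $(n-1)$-connected map of monoids. Thus the classifying map of $L$ lifts to the classifying space of based equivariant homotopy equivalences of $X$. Let $E$ be the resulting $G$-fibration.

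The only orbit types of $X$ are $G/G$ and $G/H$. If $H\neq G$, then $E^G$ is the basepoint section, so $w_G(E)=0$. This proves (1).

If $H\neq G$, then $X^{>H}$ is the basepoint. Pushing $c(R_HE,R^>_HE)$ forward to $BW$ gives the family $\Sigma^\infty X^H\simeq\Sigma^nL$, whose class is $[L]$ because $n$ is even. If $H=G$, the basepoint contributes one additional sphere, and the class is $1+[L]$. Integers vanish in $\Wh(BW)^0(B)$, so in both cases the image of $w_H(E)$ is $\varphi^*\bar x$.
\end{proof}

We end by showing that the obstructions cannot be replaced by those of the evident nonequivariant fibrations.

\begin{cor}\label{invisible}
For $G$ cyclic of order $5$, there is a finite $G$-fibration $E$ which is not smoothable, although the underlying fibration of $E$, the fixed point fibration $E^G$, and the orbit fibration $E/G$ are all smoothable.
\end{cor}

\begin{proof}
Linearization $\bA(BG)\to K(\Z[G])$ is a rational equivalence \cite{Wal78}. In degree $5$, the group ring has the same rational $K$-theory as its maximal order $\Z\times\Z[\zeta_5]$ \cite{Kuku}. Borel's calculation \cite{Borel} then gives
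\[ \pi_5\bA(BG)\otimes\Q\cong\Q^3,\qquad\pi_5\bA(*)\otimes\Q\cong\Q. \]
Let $\tau,\epsilon\colon\bA(BG)\to\bA(*)$ be induced by forgetting the action and by taking homotopy orbits. By comparing ranks, we find an element $x\in\pi_5\bA(BG)$ of infinite order with $\tau x=\epsilon x=0$. Since $\pi_5\Sigma^\infty_+BG$ is finite, its image $\bar x$ is nonzero.

Apply the construction of Theorem \ref{realize} to $x$, with $H$ the trivial subgroup. The resulting $E$ is not smoothable, by Theorem \ref{necessary}. Its fixed point fibration is $B$ itself, and the fibers of $E$ and $E/G$ are wedges of $n$-spheres.

Under the maps that collapse each fiber to a point, the nonequivariant Euler characteristics of $E$ and $E/G$ go to
\[ 1+\tau[L]=1+5a\qquad\text{and}\qquad1+\epsilon[L]=1+a \]
in $\bA(*)^0(B)$. Both vanish in $\Wh(*)^0(B)$. The collapse maps are $n$-connected and $n\geq\dim B+2$, so Lemma \ref{formal}(3) gives $w(E)=0$ and $w(E/G)=0$. Theorem \ref{dww} provides the two smoothings.
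\end{proof}

\end{document}
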